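# The sharp Lorentz range for convolution with affine arclength on algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p=\frac{n+1}{2}$ and $q=\frac{n(n+1)}{2(n-1)}$. We prove that convolution with affine arclength on the moment curve in $\mathbb R^n$ maps $L^{p,u}$ to $L^{q,v}$ if and only if $u\le v$, $u\le q$ and $v\ge p$. This settles all the Lorentz endpoints left open by Stovall. The same estimates hold for every real algebraic curve, with a constant depending only on the dimension and the degree. For polynomial and rational curves of degree $N$ we also show that the $L^p\to L^q$ norm is $O_n(N)$, which is optimal.

## 1. Introduction

Throughout, $n\ge2$ and
$$p=\frac{n+1}{2},\qquad q=\frac{np}{n-1}.$$
Affine arclength on a smooth curve $\gamma$ in $\mathbb R^n$ is the measure $w(t)\,dt$, where
$$w=|L|^{2/(n(n+1))},\qquad L=\det(\gamma',\dots,\gamma^{(n)}).$$
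It does not depend on the parametrization. Note that $w^p=|L|^{1/n}$. Put
$$T_\gamma f(x)=\int f(x-\gamma(t))\,w(t)\,dt .$$

### Known results

For the moment curve $h(t)=(t,t^2,\dots,t^n)$, the $L^p\to L^q$ bound is due to Littman [Li] for $n=2$ and to Oberlin [O1] for $n=3$. Christ [C1] proved the restricted weak type bound in all dimensions. Using a method of Christ [C2], Stovall [S1] proved that $T_h:L^{p,u}\to L^{q,v}$ when
$$u<v,\qquad u<q,\qquad v>p, \tag{1}$$
and that the following conditions are necessary:
$$u\le v,\qquad u\le q,\qquad v\ge p. \tag{2}$$
The full range (2) was known for $n=2$, by Bak, Oberlin and Seeger [BOS]. For $n=3$, Bennett and Seeger [BS] obtained the endpoint $u=v=p$.

For polynomial curves, bounds depending only on the dimension and the degree are due to Oberlin [O2] ($n=2$), Dendrinos, Laghi and Wright [DLW] ($n\le3$), and Stovall [S2] ($n\ge4$). The Lorentz estimates in the last two papers again miss the endpoints, and [S2] suggests an extension to rational curves. Christ, Dendrinos, Stovall and Street [CDSS] extended the Lebesgue estimates to operators without translation invariance. Gressman [G1, G2] developed an approach through Kakeya inequalities, which characterizes Lebesgue bounds for algebraic families by a testing condition.

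### New results

An *algebraic curve of degree at most $D$* is the set $\Gamma$ of real points of an algebraic subset of $\mathbb C^n$ of pure dimension one and degree at most $D$. It may be reducible, singular or unbounded. Let $\sigma_\Gamma$ be affine arclength on its smooth one-dimensional part.

**Theorem 1.** *Let $\Gamma\subset\mathbb R^n$ be an algebraic curve of degree at most $D$, and let $1\le u,v\le\infty$. If (2) holds, then*
$$\|f*\sigma_\Gamma\|_{L^{q,v}}\le C_{n,D}\|f\|_{L^{p,u}},\qquad \|f*\sigma_\Gamma\|_{L^{p',u'}}\le C_{n,D}\|f\|_{L^{q',v'}} .$$
*In particular, convolution with $\sigma_\Gamma$ maps $L^{p,u}$ to $L^{q,u}$ for all $p\le u\le q$. Conversely, (2) is necessary, even if $\sigma_\Gamma$ is restricted to any arc of positive measure.*

Thus the main theorem of [S1] holds in the whole range (2), and this is best possible. To my knowledge, already for the moment curve, the bound $L^{p,u}\to L^{q,u}$ is new for every $u\in[p,q]$ when $n\ge4$, and for every $u\in(p,q]$ when $n=3$.

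Call $\gamma$ *rational of degree at most $N$* if $\gamma=(P_1/P_0,\dots,P_n/P_0)$ with real polynomials $P_i$ of degree at most $N$. Suppose that $\gamma$ is nonconstant. If the Zariski closure of its image has degree $D$, and $\gamma$ is generically $\mu$-to-one over $\mathbb C$, then intersecting with a generic hyperplane gives
$$\mu D\le N. \tag{3}$$
So Theorem 1 gives the range (2) for $T_\gamma$, uniformly over polynomial and rational curves of bounded degree. This closes the endpoint gap in [DLW, S2]. For the Lebesgue estimate we can also determine the dependence on the degree.

**Theorem 2.** *If $\gamma$ is rational of degree at most $N$, then $\|T_\gamma\|_{L^p\to L^q}\le C_nN$. For each $N\ge n$ there is an injective polynomial curve of degree at most $N$ for which this norm is at least $c_nN$.*

### Method

The one deep input is Zhang's version for varieties [Z] of Guth's endpoint multilinear Kakeya theorem [Gu]. Its use for Radon-like operators is due to Gressman, and Sections 2 and 7 follow his strategy. Section 3 extends the geometric inequality of Dendrinos and Wright [DW], proved for rational curves in [DFW], to algebraic curves.

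The main new steps are a stability lemma in one variable (Section 4) and a decomposition into slabs of equal mass (Section 5). Together they show that sets of different sizes interact weakly in the strong $L^q$ and $L^{p'}$ norms. We can then sum over scales without the logarithmic loss in the arguments of [C2, S1].

**Conventions.** By positivity we consider only nonnegative Borel functions. In Sections 3–6 the constants $C,c>0$, and those implicit in $\lesssim$, $\sim$ and $O(1)$, depend only on $n$ and $D$ unless stated otherwise. For $R\ge2$ we write
$$a\approx_R b\quad\text{if}\quad R^{-C}b\le a\le R^Cb .$$
Finally, $V(t)=\prod_{i<j}(t_j-t_i)$ and $\Delta_\gamma(t)=\det(\gamma'(t_1),\dots,\gamma'(t_n))$.

## 2. A Kakeya inequality

Write $ds$ for Euclidean arclength and $e(z)$ for a unit tangent vector at $z$. Zhang's multilinear $k_j$-variety theorem [Z, §6], with all $k_j=1$, gives the following. For every algebraic curve $H\subset\mathbb R^n$ of degree at most $A$,
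$$\int_{\mathbb R^n}\Big(\int_{(H\cap B(x,\rho))^n}|\det(e(z_1),\dots,e(z_n))|\prod_i ds(z_i)\Big)^{\frac1{n-1}}dx\le C_n(A\rho^n)^{\frac n{n-1}} . \tag{4}$$
The theorem is stated for $\rho=1$, and (4) follows by scaling. Define
$$\mathcal KF(x)=\Big(\int_{\Gamma^n}|\det(e(z_1),\dots,e(z_n))|\prod_iF(x-z_i)\,ds(z_i)\Big)^{1/n}.$$

**Lemma 3** (compare [G1]). $\|\mathcal KF\|_{n/(n-1)}\le C_nD\|F\|_1$.

*Proof.* Assume $\int F=1$, and choose independent random points $y_1,y_2,\dots$ with density $F$. Almost surely their empirical measures converge weakly to $F\,dy$. Since $|\Gamma|=0$, Fubini's theorem shows that almost surely any two of the curves $y_a+\Gamma$ meet in a set of zero length. Fix such a sequence and put
$$F_{k,\rho}=\frac1{k|B(0,\rho)|}\sum_{a=1}^k\chi_{B(y_a,\rho)} .$$
The curve $H=\bigcup_{a\le k}(y_a+\Gamma)$ has degree at most $kD$. For this $H$, the inner integral in (4) equals $(k|B(0,\rho)|\,\mathcal KF_{k,\rho}(x))^n$. Hence $\|\mathcal KF_{k,\rho}\|_{n/(n-1)}\le C_nD$.

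As $k\to\infty$, $F_{k,\rho}(y)$ converges for every $y$ to the average of $F$ over $B(y,\rho)$. As $\rho\to0$, these averages converge to $F$ outside a null set. For almost every $x$, the point $x-z$ avoids that null set for almost every $z\in\Gamma$. Applying Fatou's lemma to each of the two limits finishes the proof. ∎

## 3. Normal arcs

A *normal arc* is an injective analytic map $\gamma:I\to\Gamma$, where $I\subset(0,\infty)$ is an open interval, such that

- **(N1)** $w(t)\sim w_0t^{\kappa_0}$ on $I$, for some $w_0>0$;
- **(N2)** $|\ell_j(\gamma'(t))|\sim t^{\kappa_j}$ on $I$ for $j=1,2$, for some linear functionals $\ell_1,\ell_2$;
- **(N3)** $|\Delta_\gamma(t)|\gtrsim|V(t)|\prod_iw(t_i)^p$ on $I^n$.

The exponents are required to satisfy $|\kappa_j|\lesssim1$ and $\kappa_2-\kappa_1\ge1$.

The two halves $t\mapsto h(\pm t)$ of the moment curve are normal arcs, with $(\kappa_0,\kappa_1,\kappa_2)=(0,0,1)$. A reader interested only in that curve can skip the next lemma.

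**Lemma 4.** *Up to a $\sigma_\Gamma$-null set, $\Gamma$ is a union of $O(1)$ normal arcs.*

*Proof.* Call a set or function *tame* if it is semialgebraic and can be described using $O(1)$ polynomials of degree $O(1)$, with arbitrary coefficients. We use standard consequences of quantifier elimination and cell decomposition [BCR]:

- Tameness is preserved by algebraic operations, composition, inversion and differentiation.
- A tame subset of $\mathbb R$ has $O(1)$ components.
- The tame set $\Gamma$ is a union of $O(1)$ points and $O(1)$ arcs with tame, injective, regular analytic parametrizations.

For a vector function $\mathbf v$, let $W_k(\mathbf v)$ be the Wronskian of its first $k$ components. Put $L_k=W_k(\gamma')$, so that $L_n=L$. A change of parameter $t=t(s)$ multiplies $L_k$ by $(dt/ds)^{k(k+1)/2}$.

*Step 1: choice of parameter.* Discard the arcs on which $L\equiv0$. On each other arc the analytic functions $\gamma_1',\dots,\gamma_n'$ are linearly independent, so no $L_k$ vanishes identically. Cut at the zeros of all the $L_k$. The function $s=\gamma_2'/\gamma_1'$ has derivative $L_2/L_1^2\neq0$, and we take it as the parameter. Then
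$$\gamma_2'(s)=s\,\gamma_1'(s). \tag{5}$$

*Step 2: the $L_k$ are comparable to monomials.* Each $L_k$ satisfies a nontrivial equation $\sum_jc_j(s)L_k(s)^j=0$, with $O(1)$ polynomial coefficients of degree $O(1)$. Let $Z$ consist of $0$ and the complex zeros of all the nonzero coefficients, for all $k$.

Subdivide according to which point $b$ of $\operatorname{Re}Z$ is nearest to $s$, and according to the sign of $s-b$. For $z\in Z$ we then have $|s-z|\ge|s-b|$, and therefore
$$|s-z|\sim\max(|s-b|,|b-z|).$$
After cutting at the points where $|s-b|=|b-z|$, each nonzero $|c_j|$ is comparable to a monomial in $|s-b|$.

Subdivide again so that, in each equation, the two terms of largest absolute value have fixed indices $i<j$. These two terms are comparable, so $|L_k|\sim|c_i/c_j|^{1/(j-i)}$. Thus on each of $O(1)$ intervals, every $|L_k|$ is comparable to a constant times a power of $|s-b|$ with exponent $O(1)$.

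Now use the parameter $\tau$ given by $s=b\pm e^\tau$. In this parameter,
$$|L_k(\tau)|\sim A_ke^{(a_1+\dots+a_k)\tau},\qquad A_k>0,\quad |a_k|\lesssim1. \tag{6}$$
By (5), $\gamma_2'-b\gamma_1'=\pm e^\tau\gamma_1'$ and $|L_2|=e^\tau L_1^2$. We may therefore take $a_2=a_1+1$.

*Step 3: comparison with exponentials.* Suppose that $\mathbf v=(v_1,\dots,v_n)$ and that no $W_k(\mathbf v)$ vanishes on an interval. Put $\tilde{\mathbf v}=((v_j/v_1)')_{j=2}^n$. Then
$$W_k(\tilde{\mathbf v})=W_{k+1}(\mathbf v)/v_1^{k+1}. \tag{7}$$
Dividing each column by its first entry and subtracting consecutive columns gives the identity used in [DW]:
$$\det(\mathbf v(\tau_j))_{j\le n}=\prod_jv_1(\tau_j)\int_{\prod_{j<n}[\tau_j,\tau_{j+1}]}\det(\tilde{\mathbf v}(s_j))_{j<n}\,ds_1\cdots ds_{n-1}$$
for $\tau_1<\dots<\tau_n$. By induction on $n$, the left side has constant sign on ordered tuples.

If $\mathbf u$ is a second such system and $|W_k(\mathbf v)|\sim A_k|W_k(\mathbf u)|$ for all $k$, the same induction gives
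$$|\det(\mathbf v(\tau_j))|\sim A_n|\det(\mathbf u(\tau_j))| .$$
Indeed, by (7) the constants for the pair $\tilde{\mathbf v},\tilde{\mathbf u}$ are $A_{k+1}/A_1^{k+1}$, and the integrands do not change sign.

Take $\mathbf v=\gamma'$, and let $u_k(\tau)$ be the divided difference of $a\mapsto e^{a\tau}$ at the nodes $a_1,\dots,a_k$. For distinct nodes,
$$W_k(\mathbf u)=e^{(a_1+\dots+a_k)\tau},\qquad \det(\mathbf u(\tau_j))=\frac{\det(e^{a_i\tau_j})}{V(a)} .$$
The Harish-Chandra–Itzykson–Zuber formula [IZ] states that
$$\frac{\det(e^{a_i\tau_j})}{V(a)}=\frac{V(\tau)}{\prod_{k<n}k!}\int_{U(n)}\exp\Big(\sum_{i,j}a_i\tau_j|U_{ij}|^2\Big)dU ,$$
where $dU$ is Haar probability measure. By continuity, the formula for $W_k(\mathbf u)$ and the integral formula for $\det(\mathbf u(\tau_j))$ also hold for repeated nodes.

Let $\bar a,\bar\tau$ be the means of the two tuples, and $\delta(a),\delta(\tau)$ their diameters. The exponent in the integral equals $\bar a\sum_j\tau_j+\Psi(U)$, where
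$$\Psi(U)=\sum_{i,j}(a_i-\bar a)(\tau_j-\bar\tau)|U_{ij}|^2 .$$
Let $P$ be a permutation matrix pairing the two tuples in increasing order. The identity
$$\sum_i(a_i-\bar a)(\tau_i-\bar\tau)=\frac1n\sum_{i<j}(a_i-a_j)(\tau_i-\tau_j)$$
shows that $\Psi(P)\ge\delta(a)\delta(\tau)/n$. The function $\Psi$ has Lipschitz constant $O(\delta(a)\delta(\tau))$, and $\delta(a)\ge1$. Hence $\Psi\ge\delta(\tau)/(2n)$ on a set of Haar measure at least $c_n$. Together with (6), this yields
$$\frac{|\Delta_\gamma(\tau)|}{\prod_j|L(\tau_j)|^{1/n}}\gtrsim|V(\tau)|\,e^{\delta(\tau)/(2n)}. \tag{8}$$

*Step 4: the final parameter.* Put $t=e^{\tau/n^3}$. Then
$$\frac{|t_i-t_j|}{\sqrt{t_it_j}}=2\sinh\frac{|\tau_i-\tau_j|}{2n^3}\le|\tau_i-\tau_j|\,e^{\delta(\tau)/(2n^3)} .$$
So the right side of (8) is at least $|V(t)|\prod_jt_j^{-(n-1)/2}$. Passing to the parameter $t$ multiplies the left side of (8) by $\prod_j(t_j/n^3)^{(n-1)/2}$. This proves (N3).

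Property (N1) follows from (6). Property (N2) holds with $\ell_1(x)=x_1/A_1$, $\ell_2(x)=(x_2-bx_1)/A_1$, and $\kappa_j=n^3a_j-1$ for $j=1,2$. ∎

## 4. A stability lemma in one variable

For $\phi\ge0$ on $(0,\infty)$ define
$$\mathcal G(\phi)=\Big(\int|V(t)|\prod_{i=1}^n\phi(t_i)^p\,dt\Big)^{1/(np)} .$$
The next lemma says that $\mathcal G(\phi)$ controls $\int\phi$. When the two are comparable, most of the mass of $\phi$ lies at a single height on a single interval.

**Lemma 5.** *Let $m=\int\phi$.*

*(i) We have $m\lesssim\mathcal G(\phi)$.*

*(ii) Suppose that $m>0$, $\mathcal G(\phi)<\infty$ and $R\ge2$. There are a compact interval $J\subset(0,\infty)$ of positive length and a Borel set $S\subset J$ such that*
$$\max J\approx_R\min J,\qquad \phi\approx_R\frac m{|J|}\ \text{ on }S,\qquad \int_{S^c}\phi\lesssim R^{-c}\mathcal G(\phi).$$

*Proof.* By truncation and homogeneity we may assume $m=1$. Let $t_1,\dots,t_n$ be independent random variables with density $\phi$, and put
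$$X_{ij}=|t_i-t_j|\sqrt{\phi(t_i)\phi(t_j)} .$$
Since $p-1=(n-1)/2$, we have
$$\Lambda:=\mathcal G(\phi)^{np}=\mathbb E\prod_{i<j}X_{ij}.$$

For any $z$, Hilbert's inequality gives
$$\mathbb E\big[X_{12}^{-1}\mathbf 1_{t_1<z<t_2}\big]=\iint_{s<z<t}\frac{\sqrt{\phi(s)\phi(t)}}{t-s}\,ds\,dt\le\pi .$$
Divide $(0,\infty)$ into $K$ intervals of probability $1/K$. The points $t_1,t_2$ lie in the same interval with probability $1/K$. Otherwise, almost surely, one of the $K-1$ division points separates them. Thus $\mathbb P(X_{12}\le\varepsilon)\le1/K+2\pi K\varepsilon$. Taking $K=\lceil\varepsilon^{-1/2}\rceil$ gives
$$\mathbb P(X_{12}\le\varepsilon)\lesssim\varepsilon^{1/2},\qquad0<\varepsilon\le1. \tag{9}$$
For a small $\varepsilon$ depending only on $n$, all the $X_{ij}$ therefore exceed $\varepsilon$ with probability at least $1/2$. Hence $\Lambda\gtrsim1$, which is (i).

If $X_{12}>R$, then either some other $X_{ij}$ is at most $R^{-1/n^2}$, or $\prod_{i<j} X_{ij}>R^{1/2}$. By (9), Markov's inequality and $\Lambda\gtrsim1$,
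$$\mathbb P\big(X_{12}\notin[R^{-1},R]\big)\lesssim\Lambda R^{-c}.$$

Put $Y_i=|t_1-t_2|\phi(t_i)$ for $i=1,2$, so that $Y_1Y_2=X_{12}^2$. On the event $\{X_{12}\le R,\ Y_1>R^3\}$ we have
$$|t_2-t_1|>\frac{R^3}{\phi(t_1)},\qquad\phi(t_2)\le\frac{R^2}{\phi(t_1)|t_2-t_1|^2}.$$
Integrating first in $t_2$ shows that this event has probability at most $2/R$. The same holds with $Y_2$ in place of $Y_1$. So, outside an event of probability $O(\Lambda R^{-c})$, we have $Y_1,Y_2\le R^3$ and $Y_1Y_2\ge R^{-2}$. Consequently, outside that event,
$$R^{-5}\le Y_1,Y_2\le R^3. \tag{10}$$

By Fubini's theorem we can fix a value $t_0$ of $t_1$, with $0<\phi(t_0)<\infty$, such that the set $S'$ of $t_2$ satisfying (10) has $\int_{(S')^c}\phi\lesssim\Lambda R^{-c}$. Let $r=1/\phi(t_0)$. On $S'$,
$$|t-t_0|\le R^3r,\qquad R^{-8}\le r\phi(t)\le R^8 .$$
Set
$$J=\big[\max(R^{-9}r,\ t_0-R^3r),\ t_0+R^3r\big],\qquad S=S'\cap J .$$
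Then $r\le|J|\le2R^3r$ and $\min J\ge R^{-9}r$, which gives the first two assertions of (ii).

The set $S'\setminus S$ lies in $(0,R^{-9}r)$, so it carries mass at most $1/R$. Finally,
$$\int_{S^c}\phi\lesssim\min(1,\Lambda R^{-c})\le(\Lambda R^{-c})^{1/(np)}=R^{-c/(np)}\mathcal G(\phi).\qquad∎$$

## 5. Sets of different sizes interact weakly

Fix a normal arc $\gamma:I\to\Gamma$. Write $T=T_\gamma$, and let $T^*$ be its adjoint. Given $f$, put
$$\phi_x(t)=f(x-\gamma(t))\,w(t)\,\chi_I(t),\qquad Gf(x)=\mathcal G(\phi_x).$$
Then $Tf(x)=\int\phi_x$. Property (N3) gives $Gf\lesssim\mathcal K(f^p)^{1/p}$. Since $q/p=n/(n-1)$, Lemmas 3 and 5(i) give
$$Tf\lesssim Gf,\qquad\|Gf\|_q\lesssim\|f\|_p. \tag{11}$$
In particular $T:L^p\to L^q$ and $T^*:L^{q'}\to L^{p'}$.

Suppose that $Tf(x)>0$, $Gf(x)<\infty$ and $R\ge2$. Lemma 5(ii) and (N1) provide an interval $J$, a set $S\subset J\cap I$ and a number $t_*=\min J$, all depending on $x$, such that $t\approx_Rt_*$ on $J$ and
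$$f(x-\gamma(t))\,w_0t_*^{\kappa_0}|J|\approx_RTf(x)\quad(t\in S),\qquad\int_{S^c}\phi_x\lesssim R^{-c}Gf(x). \tag{12}$$
We use these objects only to prove pointwise inequalities, so no measurable selection is needed.

The next lemma says that, apart from a small error, a point $y$ contributes to only one range of values of $Tf$.

**Lemma 6.** *There is a constant $C_1$ with the following property. If $\|f\|_p=1$ and $R\ge2$, there is a Borel function $\lambda\ge0$ on $\mathbb R^n$ such that*
$$B(x)=\int\phi_x(t)\,\mathbf 1\Big\{\frac{\lambda(x-\gamma(t))}{Tf(x)}\notin[R^{-C_1},R^{C_1}]\Big\}\,dt$$
*satisfies $\|B\|_q\lesssim R^{-c}$. Here $B(x)=0$ if $Tf(x)=0$.*

*Proof.* Let $K=\lceil R\rceil$. For $j=1,2$, choose a partition $\mathcal Q_j$ of $\mathbb R$ into $K$ intervals $Q$ such that
$$\int_{\ell_j^{-1}(Q)}f^p=\frac1K .$$
If $\ell_j(y)\in Q\in\mathcal Q_j$, put $d_j(y)=|Q|$ when $Q$ is bounded, and $d_j(y)=1$ otherwise.

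Define $\theta\in\mathbb R$ by $\kappa_0=(1-\theta)\kappa_1+\theta\kappa_2$. Then $|\theta|\lesssim1$. Set
$$\lambda=w_0\,f\,d_1^{1-\theta}d_2^{\theta},\qquad\mathcal M=\max_{j=1,2}\ \max_{Q\in\mathcal Q_j}T\big(f\chi_{\ell_j^{-1}(Q)}\big).$$
By (11), $\|\mathcal M\|_q^q\lesssim K^{1-q/p}$. Since $q>p$, this gives $\|\mathcal M\|_q\lesssim R^{-c}$. By (11) again, it suffices to prove that
$$B(x)\lesssim R^{-c}Gf(x)+\mathcal M(x) \tag{13}$$
whenever $m=Tf(x)>0$ and $Gf(x)<\infty$.

Take $J,S,t_*$ as in (12), and fix $j\in\{1,2\}$. By (N2), the map $t\mapsto\ell_j(x-\gamma(t))$ is monotone on the interval $J\cap I$, with derivative $\approx_Rt_*^{\kappa_j}$ in absolute value. The image of $J\cap I$ is therefore an interval of length at most $R^Ct_*^{\kappa_j}|J|$. Partition $S$ into the sets
$$S_Q=\{t\in S:\ell_j(x-\gamma(t))\in Q\},\qquad Q\in\mathcal Q_j .$$
Discard two kinds of these sets.

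1. Discard $S_Q$ for the first and the last $Q$ meeting the image. These carry $\phi_x$-mass at most $2\mathcal M(x)$.
2. Discard every $S_Q$ with $\int_{S_Q}\phi_x\le R^{-2}m$. These carry total mass at most $2m/R$.

Each remaining $Q$ is contained in the image, so $|Q|\le R^Ct_*^{\kappa_j}|J|$. On the other hand, $\phi_x\approx_Rm/|J|$ on $S$, so
$$R^{-2}m<\int_{S_Q}\phi_x\le R^C\frac m{|J|}\,|Q|\,t_*^{-\kappa_j}.$$
Thus $|Q|\approx_Rt_*^{\kappa_j}|J|$.

Suppose $t\in S$ is discarded for neither value of $j$, and let $y=x-\gamma(t)$. Then $d_j(y)\approx_Rt_*^{\kappa_j}|J|$ for $j=1,2$. By the choice of $\theta$ and by (12),
$$\lambda(y)\approx_Rw_0f(y)\,t_*^{\kappa_0}|J|\approx_RTf(x).$$
So if $C_1$ is large enough, only the discarded points and the points of $S^c$ contribute to $B(x)$. Since $m\lesssim Gf(x)$, this proves (13). ∎

**Proposition 7.** *Let $E_1,E_2$ be Borel sets, either disjoint or equal, with $0<|E_1|\le|E_2|<\infty$. Put $\Theta=|E_2|/|E_1|$. Then*
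$$\Big\|\min_{i=1,2}|E_i|^{-1/p}\,T\chi_{E_i}\Big\|_q\lesssim\Theta^{-c}, \tag{14}$$
$$\Big\|\min_{i=1,2}|E_i|^{-1/q'}\,T^*\chi_{E_i}\Big\|_{p'}\lesssim\Theta^{-c}. \tag{15}$$

*Proof.* For bounded $\Theta$ both bounds follow from (11). So assume that $\Theta$ is large, in which case the sets are disjoint.

*Proof of (14).* Let $f_i=|E_i|^{-1/p}\chi_{E_i}$ and $f=f_1+f_2$. By (12), any two values of $f(x-\gamma(t))$ with $t\in S$ have ratio at most $R^{C_0}$, for a constant $C_0$. The two nonzero values of $f$ have ratio $\Theta^{1/p}$.

Choose $R$ so that $R^{C_0+1}=\Theta^{1/p}$. Then at least one of the functions $f_i(x-\gamma(\cdot))$ vanishes on $S$. Hence, for almost every $x$,
$$\min_iTf_i(x)\lesssim R^{-c}Gf(x).$$
Now (14) follows from (11).

*Proof of (15).* Let $g_i=|E_i|^{-1/q'}\chi_{E_i}$ and $\alpha_i=|E_i|^{-1/q}$. Choose $R$ so that $R^{2C_1+3}=\Theta^{1/q}=\alpha_1/\alpha_2$. Given $f$ with $\|f\|_p=1$, take $\lambda$ and $B$ from Lemma 6. Put
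$$U_i=\big\{y:\lambda(y)/\alpha_i\notin[R^{-C_1-1},R^{C_1+1}]\big\}.$$
By the choice of $R$, we have $U_1\cup U_2=\mathbb R^n$. Hence
$$\int f\,\min_iT^*g_i\le\sum_{i=1}^2\int g_i\,T(f\chi_{U_i}).$$
Split the $i$-th integral into three regions.

- Where $Tf<\alpha_i/R$, the contribution is at most $|E_i|^{1/q}\alpha_i/R=1/R$.
- Where $Tf>R\alpha_i$, it is at most $|E_i|^{-1/q'}(R\alpha_i)^{1-q}\|Tf\|_q^q\lesssim R^{1-q}$.
- Elsewhere $T(f\chi_{U_i})\le B$, so the contribution is at most $\|B\|_q\lesssim R^{-c}$.

Taking the supremum over $f$ proves (15). ∎

## 6. Proof of Theorem 1

We need a standard summation argument, familiar from proofs of refined Sobolev and Strichartz inequalities.

**Lemma 8.** *Let $1<s<\infty$ and $\delta>0$. Suppose that $h_j\ge0$ and $\|\min(h_j,h_k)\|_s\le2^{-\delta|j-k|}$ for all $j,k\in\mathbb Z$. Then, for all $a_j\ge0$,*
$$\Big\|\sum_ja_jh_j\Big\|_s\le C_{s,\delta}\|a\|_{\ell^s}.$$

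*Proof.* Taking $j=k$ gives $\|h_j\|_s\le1$. Write $h_jh_k$ as the product of the minimum and the maximum. Cauchy–Schwarz then gives
$$\int(h_jh_k)^{s/2}\le C_s2^{-\delta s|j-k|/2}.$$
Let $N=\lceil s\rceil\ge2$. Since $s/N\le1$,
$$\Big(\sum_ja_jh_j\Big)^s\le\Big(\sum_j(a_jh_j)^{s/N}\Big)^N\le N!\sum_{j_1\le\dots\le j_N}\prod_i(a_{j_i}h_{j_i})^{s/N}.$$
By Hölder's inequality, with the first and last factors grouped together,
$$\int\prod_ih_{j_i}^{s/N}\le C_s2^{-\delta s(j_N-j_1)/N}.$$
Also $\prod_ia_{j_i}^{s/N}\le\sum_ia_{j_i}^s$. At most $(2d+1)^{N-1}$ tuples have a prescribed $i$-th entry and $j_N-j_1=d$. Summing over $d\ge0$ finishes the proof. ∎

### Sufficiency

By Lemma 4 it is enough to treat the operator $T$ of Section 5. Under (2) there is an index in $[p,q]$ lying between $u$ and $v$. By the nesting of Lorentz spaces we may therefore assume $p\le u=v\le q$. By monotone convergence we may assume that $f$ is simple, with support of finite measure.

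Let $f^*$ be the decreasing rearrangement of $f$. Choose increasing sets $A_j$, $j\in\mathbb Z$, with $|A_j|=2^j$ and $f\le f^*(2^j)$ outside $A_j$. The sets $E_j=A_{j+1}\setminus A_j$ are disjoint and have measure $2^j$. Almost everywhere,
$$f\le\sum_ja_jf_j,\qquad\text{where}\quad f_j=|E_j|^{-1/p}\chi_{E_j},\quad a_j=2^{j/p}f^*(2^j).$$
Moreover $\|a\|_{\ell^u}\sim\|f\|_{L^{p,u}}$.

Apply Lemma 8 to the functions $Tf_j$, using (14). For every nonnegative sequence $b$ we get
$$\Big\|T\sum_jb_jf_j\Big\|_q\lesssim\|b\|_{\ell^q}. \tag{16}$$
Thus $T:L^{p,q}\to L^q$. The same argument with (15) gives $T^*:L^{q',p'}\to L^{p'}$. By duality,
$$T:L^p\to L^{q,p}. \tag{17}$$

For $p<u<q$, write $\frac1u=\frac{1-\vartheta}p+\frac\vartheta q$ and normalize $\|a\|_{\ell^u}=1$. Put
$$F_0=\sum_ja_j^{u/p}f_j,\qquad F_1=\sum_ja_j^{u/q}f_j .$$
Then $f\le F_0^{1-\vartheta}F_1^\vartheta$, so $Tf\le(TF_0)^{1-\vartheta}(TF_1)^\vartheta$. Also $\|F_0\|_p=1$. Hölder's inequality in Lorentz spaces, with (16) and (17), gives
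$$\|Tf\|_{L^{q,u}}\lesssim\|TF_0\|_{L^{q,p}}^{1-\vartheta}\,\|TF_1\|_{L^q}^\vartheta\lesssim1 .$$
This proves the first estimate of Theorem 1. The second follows by applying the first to $-\Gamma$ and dualizing.

### Necessity

We adapt the examples of [S1, §3]. Here constants may depend on the curve. An arc of positive measure has an interior point where $L\ne0$. After an affine change of variables we may assume that $\gamma_i(t)=t^i+O(t^{n+1})$ near that point.

For $0<\delta\le1$ and small $r>0$, let $F=\prod_i[0,\delta r^i]$, so that $|F|=\delta^nr^{np}$. The set $F-\gamma([0,r])$ is covered by $O(1/\delta)$ boxes of volume $O(|F|)$. It therefore lies in a bounded set $E$ of measure $C\delta^{n-1}r^{np}$. On $F$, the convolution of $\chi_E$ with the measure on the arc is
$$\gtrsim r\sim|E|^{1/p}|F|^{-1/q}.$$

Taking $\delta=2^{j-k}$ and $r^{np}=2^{(n-1)k-nj}$ gives $|E|=C2^{-j}$ and $|F|=2^{-k}$. This choice is allowed whenever $j\le k$ and $nj-(n-1)k$ is large. The allowed pairs $(j,k)$ contain arbitrarily large squares of $\mathbb Z^2$.

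Take $M$ such pairs of sets $(E_i,F_i)$, translated far apart. The convolution of $f=\sum_i|E_i|^{-1/p}\chi_{E_i}$ with the measure dominates a constant multiple of $g=\sum_i|F_i|^{-1/q}\chi_{F_i}$. The norm $\|f\|_{L^{p,u}}$ is comparable to $M^{1/u}$ if the values of $j$ are distinct, and to $M^{1/p}$ if they are all equal. Likewise, $\|g\|_{L^{q,v}}$ is comparable to $M^{1/v}$ if the values of $k$ are distinct, and to $M^{1/q}$ if they are all equal.

Let $M\to\infty$. Pairs along a diagonal give $u\le v$. Pairs with $k$ fixed give $u\le q$. Pairs with $j$ fixed give $v\ge p$. Necessity for the second estimate follows by duality. ∎

**Remark.** The sufficiency argument above used only positivity, (14) and (15). It therefore also extends Stovall's abstract theorem [S1, Theorem 4.1] from the range (1) to the range (2).

To see this, let $H$ be the minimum in (14), and let $F\subset\{H>\eta\}$ have finite positive measure. Apply Hypothesis 1 of [S1, §4] with $\alpha_i=\eta|E_i|^{1/p}$ and $\beta_i=\alpha_i|F|/|E_i|$. Its conclusion simplifies to $\eta^q|F|\lesssim\Theta^{-c}$. Her theorem also gives $\|H\|_{L^{q,v}}\lesssim1$ for a fixed $v\in(p,q)$. Now (14) follows from
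$$\|H\|_q\lesssim\|H\|_{L^{q,\infty}}^{1-v/q}\,\|H\|_{L^{q,v}}^{v/q}.$$
Hypothesis 2 gives (15) in the same way. For the moment curve, this is a second proof of the range (2) that does not use (4).

## 7. Proof of Theorem 2

In this section constants depend only on the dimension. For a function $\mathbf v$ with values in $\mathbb R^k$, $k\ge2$, put
$$\mathcal A_k(\mathbf v)=\int_{\mathbb R}\Big(\frac{|W_k(\mathbf v)|}{|\mathbf v|_\infty^k}\Big)^{\frac2{k(k-1)}}dt .$$
This quantity is unchanged when $\mathbf v$ is multiplied by a nonzero scalar rational function. It is the form that Gressman's testing integral [G2] takes in our setting.

**Lemma 9.** *If $\mathbf v\not\equiv0$ is polynomial of degree at most $N$, then $\mathcal A_k(\mathbf v)\le C_kN$.*

*Proof.* We may assume $W_k(\mathbf v)\not\equiv0$. By symmetry it is enough to integrate over $\Omega=\{|v_1|=|\mathbf v|_\infty\}$. Each ratio $v_j/v_1$ with $j\ge2$ is bounded by $1$ in absolute value on $\Omega$, and takes every value at most $N$ times. With $\tilde{\mathbf v}$ as in (7), it follows that
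$$\int_\Omega|\tilde{\mathbf v}|_\infty\le2kN .$$
By (7), the integrand of $\mathcal A_k(\mathbf v)$ equals $|W_{k-1}(\tilde{\mathbf v})|^{2/(k(k-1))}$ on $\Omega$. This settles the case $k=2$.

For $k\ge3$, Hölder's inequality bounds the integral over $\Omega$ by
$$\Big(\int_\Omega|\tilde{\mathbf v}|_\infty\Big)^{2/k}\mathcal A_{k-1}(\tilde{\mathbf v})^{(k-2)/k}.$$
Since $v_1^2\tilde{\mathbf v}$ is polynomial of degree at most $2N$, induction on $k$ finishes the proof. ∎

### The upper bound

Let $\gamma$ be rational of degree at most $N$. We may assume $L\not\equiv0$. We claim that for all $\psi\ge0$,
$$\int\psi\,w\,dt\lesssim N^{1/p'}\Big(\int|\Delta_\gamma(t)|\prod_i\psi(t_i)^p\,dt\Big)^{1/(np)}. \tag{18}$$
It suffices to treat bounded $\psi$ that are compactly supported away from the poles of $\gamma$ and not almost everywhere zero.

For such $\psi$, the map $\xi\mapsto\int\psi^p|\xi\cdot\gamma'|$ is a norm on $\mathbb R^n$. By John's ellipsoid theorem there are a number $a>0$ and a matrix $M$ with $|\det M|=1$ such that $\mathbf v=M\gamma'$ satisfies
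$$a|\xi|\le\int\psi^p|\xi\cdot\mathbf v|\le\sqrt n\,a|\xi|\qquad(\xi\in\mathbb R^n).$$
In particular $\int\psi^p|\mathbf v|_\infty\lesssim a$.

If $\xi$ is a unit vector orthogonal to $x_1,\dots,x_{k-1}$, then
$$|x_1\wedge\dots\wedge x_k|\ge|x_1\wedge\dots\wedge x_{k-1}|\,|\xi\cdot x_k| .$$
Apply this with $x_i=\mathbf v(t_i)$, and integrate successively in $t_n,\dots,t_1$. This gives
$$\int|\Delta_\gamma(t)|\prod_i\psi(t_i)^p\,dt\ge a^n .$$

Now $p'/p=2/(n-1)$ and $w^{p'}=|W_n(\mathbf v)|^{2/(n(n-1))}$. Hölder's inequality and Lemma 9, applied to $P_0^2\mathbf v$, yield
$$\int\psi\,w\le\Big(\int\psi^p|\mathbf v|_\infty\Big)^{1/p}\mathcal A_n(\mathbf v)^{1/p'}\lesssim a^{1/p}N^{1/p'} .$$
This proves (18).

Take $\psi(t)=f(x-\gamma(t))$. Let $\Gamma$ be the set of real points of the Zariski closure of the image of $\gamma$, with $\mu$ and $D$ as in (3). All but finitely many points of $\Gamma$ have at most $\mu$ preimages, so (18) gives
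$$T_\gamma f\lesssim N^{1/p'}\big(\mu\,\mathcal K(f^p)\big)^{1/p}.$$
By Lemma 3 and (3),
$$\|T_\gamma f\|_q\lesssim N^{1/p'}(\mu D)^{1/p}\|f\|_p\le N\|f\|_p .$$

### The lower bound

Let $P$ be the Chebyshev polynomial of degree $k=\lfloor N/n\rfloor$, and put
$$\gamma_\varepsilon(t)=h(P(t))+(0,\varepsilon t,0,\dots,0).$$
This curve has degree at most $N$. It is injective for $\varepsilon\ne0$, because $x_2-x_1^2=\varepsilon t$ along it.

The curve $\gamma_0$ traverses $h([-1,1])$ exactly $k$ times. So for a fixed nonzero $f\ge0$ in $C_c(\mathbb R^n)$ we have $\|T_{\gamma_0}f\|_q\gtrsim k\|f\|_p$. By Fatou's lemma, the same bound, with half the constant, holds for $\gamma_\varepsilon$ when $\varepsilon$ is small. ∎
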